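# Narrow nodes and the instability of Cayley and coassociative K3 fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluing constructions of calibrated fibrations require a holomorphic K3 fibration to survive a small change of the ambient $G_2$ or $\mathrm{Spin}(7)$-structure. We show that this can fail even for Lefschetz fibrations and torsion-free perturbations. A node is generically destroyed if the conic formed by its tangent directions has first eigenvalue below 3 and no eigenvalue equal to 3. If the conic is close to a pair of lines, the perturbed manifold has no calibrated fibration in the same homology class with smooth K3 generic fibre, whatever singular fibres are allowed. This applies to K3-fibred Calabi–Yau fourfolds with an ordinary cuspidal fibre.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Cayley cycles near a nodal fibre. 4. Asymptotically conical Cayleys over very narrow cones. 5. Non-existence of nearby fibrations. 6. Examples.

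## 1 Introduction

Englebert's deformation and desingularisation theory [Eng1, Eng2] was developed to decide when a calibrated fibration persists under a change of the ambient structure. Persistence is the key step in Kovalev's programme [Kov], and K3 fibrations with nodal fibres are also the basic objects in [Don]. Singular fibres cannot be avoided on compact manifolds of full holonomy $\mathrm{Spin}(7)$ [LMR]. We prove that persistence fails in general. The obstruction is the metric shape of a node, which the complex geometry does not see.

Let $(X,\omega,\Omega)$ be a Calabi–Yau fourfold, possibly noncompact, with Cayley form $\Phi_0=\frac12\omega^2+\operatorname{Re}\Omega$. Let $f:X\to B$ be a proper holomorphic map to a Kähler surface with connected two-dimensional fibres, the smooth ones being K3 surfaces. Fix a fibre $S$ whose only singular point is an ordinary double point $o$. Fix also a compact neighbourhood $K$ of $S$, for instance $K=X$ if $X$ is compact.

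In unitary coordinates, the tangent cone of $S$ at $o$ is
$$\mathsf C=\{w=0,\ a_1u_1^2+a_2u_2^2+a_3u_3^2=0\},\qquad a_1\ge a_2\ge a_3>0 .$$
It defines a conic $\Sigma\subset\mathbb{CP}^2$, where the metric is normalised so that $S^5\to\mathbb{CP}^2$ is a Riemannian submersion. Let $\lambda_1\le\lambda_2\le\cdots$ be the positive Laplace eigenvalues of $\Sigma$. The round cone $a_1=a_2=a_3$ has $\lambda_1=4$. We call the node **narrow** if $\lambda_1<3$ and 3 is not an eigenvalue.

**Definition 1.1.** Given a $\mathrm{Spin}(7)$-structure on $X$, a **K3 family** on an open set $U$ is a weakly continuous map $p\mapsto N_p$ from $U$ to the Cayley integral cycles supported in $K$ and homologous to $S$, such that:

- $p\in\operatorname{spt}N_p$ for every $p$;
- for a dense set of $p$, the cycle $N_p$ is a smooth embedded submanifold of multiplicity one with $b^2_+\le3$.

We use the same term for coassociative cycles in a $G_2$-manifold.

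A Cayley fibration with smooth K3 generic fibre gives such a family. The definition is much weaker than that of a fibration, since the members may intersect and may have arbitrary singularities.

**Theorem 1.2 (Main theorem).** *Suppose that $o$ is narrow. There is a proper linear subspace $\mathcal Z$ of the infinitesimal deformations of $\Phi_0$ such that the following holds for every smooth family $\Phi_t$ of $\mathrm{Spin}(7)$-structures, with or without torsion, with $\dot\Phi\notin\mathcal Z$.*

*(a) There is a neighbourhood of $o$ in which, for all small $t\neq0$, no $\Phi_t$-Cayley cycle in $K$ homologous to $S$ has a point of density at least 2.*

*(b) If $a_2\ge ma_1$ and $a_3\le\kappa_0(m)a_1$, then for every neighbourhood $U$ of $S$ and all small $t\ne0$ there is no K3 family on $U$ for $\Phi_t$.*

*Here $\kappa_0(m)>0$ depends only on $m>0$, and the inequalities in (b) imply that $o$ is narrow.*

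We call the nodes in (b) **very narrow**. They occur for Ricci-flat metrics, and torsion-free perturbations can lie outside $\mathcal Z$.

**Theorem 1.3.** *There is a compact Ricci-flat Calabi–Yau threefold $Y$ with a Lefschetz K3 fibration for which (i) and (ii) hold.*

*(i) For some $a>0$, the product $G_2$-structure near $K=[-a,a]\times Y$ belongs to an analytic family $\varphi_t$ of torsion-free $G_2$-structures which, for small $t\neq0$, have no K3 family on $(-a/2,a/2)\times Y$.*

*(ii) The product structure on $S^1\times Y$ belongs to a smooth family of cohomologous closed $G_2$-structures which, for small $t\ne0$, have no K3 family on $S^1\times Y$.*

*(iii) A general hypersurface $X$ of bidegree $(3,4)$ in $\mathbb{CP}^2\times\mathbb{CP}^3$, fibred over $\mathbb{CP}^2$, has very narrow nodes for every Calabi–Yau metric. So Theorem 1.2(b) applies to it.*

Kovalev [Kov, Introduction] asserted that nodal coassociative fibrations survive small closed perturbations. Theorem 1.3(ii) shows that this is false without a further hypothesis.

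Lotay [Lot] expressed the stability index of a complex cone through the Laplace spectrum of its link. Our linear obstruction is an instance of his theory; see also [Mo2]. He passes from the round cone to other nodes using invariance of the index under deformation. Lemma 2.2 shows that this invariance does not extend over the whole family of quadric cones.

Englebert [Eng3] proves stability theorems under hypotheses on the critical rates, and applies them to twisted connected sums. Our results show that some such hypothesis is necessary. Joyce [Joy] had earlier argued that generic special Lagrangian fibrations are less regular than their smooth models.

The main work is in (b), where we must exclude every possible replacement of the nodal fibre. Write the cone as $xy=\kappa z^2$ with $\kappa$ small. We show that, on the scale where a nearby Cayley cycle leaves the cone, it satisfies
$$xy\approx\kappa\,(z^2+c\bar z+b),\qquad (c,b)\ne(0,0).$$
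If $|b|\ll|c|^2$, the right side has a zero of negative index, which forces $b^2_+\ge4$. So $b$ never vanishes in a K3 family, although it winds once around the former singular fibre. The polynomial $z^2+c\bar z$ is familiar from the wrinkling of Lefschetz singularities [Lek].

The torsion-free examples in (i) are incomplete. We do not obtain a counterexample on a compact manifold of full holonomy.

**Notation.** The letter $C$ denotes constants that may change from line to line, and subscripts record additional dependence. We identify a cycle with its support when evaluating functions. A dot means $\partial_t$ at $t=0$.

## 2 Preliminaries

### 2.1 Cayley cycles

We use the following standard facts [HL, All, Sim]. A Cayley integral cycle has generalised mean curvature bounded by $C|d\Phi|$. Hence it satisfies the monotonicity formula and has density at least 1 on its support.

If $\Phi_j\to\Phi$ smoothly, then $\Phi_j$-Cayley cycles of locally bounded mass subconverge to a $\Phi$-Cayley cycle. The convergence holds as currents, as varifolds and locally in Hausdorff distance. By Allard's theorem it is smooth near regular points of multiplicity one.

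In flat space the coordinates are harmonic on a Cayley cycle $N$. If $F,G\ge0$ and $\Delta_NF\ge-G$ weakly, then
$$\frac{d}{ds}\Big(s^{-4}\int_{N\cap B_s(p)}F\Big)\ge-Cs^{-3}\int_{N\cap B_s(p)}G. \tag{2.1}$$

**Lemma 2.1.** *Let $t_j\to0$, and let $N_j\subset K$ be $\Phi_{t_j}$-Cayley cycles homologous to $S$. If points of $N_j$ converge to a point of a fibre $F$ sufficiently near $S$, then $N_j\to F$.*

*Proof.* The masses $\int_{N_j}\Phi_{t_j}$ converge to $\operatorname{vol}S$. A subsequential limit is Cayley and $\operatorname{Re}\Omega$ integrates to zero over it. So it is calibrated by $\omega^2/2$, and is a positive holomorphic cycle [King]. Since $f^*\omega_B\wedge\omega$ also integrates to zero, its components lie in fibres. It meets the reduced irreducible fibre $F$ and has the same mass, so it equals $F$. ∎

### 2.2 Complex surfaces as Cayleys

Take unitary coordinates with $\Omega=d\xi\wedge d\upsilon\wedge dz\wedge dw$. On a graph over the $(\xi,z)$-plane, the quadratic part of $\mathrm{dvol}-\Phi_0$ is
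$$2|\upsilon_{\bar z}-\bar w_\xi|^2+2|\upsilon_{\bar\xi}+\bar w_z|^2 .$$
The Cayley planes inside $\{w=0\}$ are exactly the complex planes. A Cayley graph of small slope therefore satisfies
$$(\upsilon_{\bar z},\upsilon_{\bar\xi})=(\bar w_\xi,-\bar w_z)+O\big(|\nabla w|\,|\nabla(\upsilon,w)|\big). \tag{2.2}$$

By (2.2) and compactness, every Cayley plane is within $C|\nabla w|$ of a complex plane in $\{w=0\}$. Here and below gradients are tangential. Let $q$ be a holomorphic quadratic polynomial, $x$ a complex linear function and $\Psi$ a constant $(3,1)$-form. On every Cayley cycle in $\mathbb C^4$ we obtain
$$|\Delta_Nq|\le C|\nabla w|,\qquad \big|\Psi|_N\big|\le C|\nabla w|,\qquad|\nabla x\cdot\nabla x|\le C|\nabla x||\nabla w|. \tag{2.3}$$
The last product is complex bilinear. That inequality holds because $\nabla x$ is within $C|\nabla w|$ of a null vector.

On a complex surface in $X$, the linearised Cayley operator $Dv$ is obtained from $\bar\partial v$ by the linear part of (2.2); see [Mo1]. If $Dv=0$, then $|\bar\partial v|^2\mathrm{dvol}$ is a constant multiple of
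$$\operatorname{Re}\,d[v\wedge\bar\partial v], \tag{2.4}$$
where $\Omega$ identifies the determinant of the normal bundle with the canonical bundle.

For a surface in $\mathbb C^3\times\{0\}$ write $v=(v',w)$, and let $\sigma$ be the restriction of $\iota_{v'}\Omega_{\mathbb C^3}$. Then $Dv=0$ reads
$$\bar\partial\sigma=c_*\,\partial\bar w\wedge\omega, \tag{2.5}$$
with a constant $c_*\ne0$. In particular $w$ is harmonic.

### 2.3 Quadric cones

Factoring the first two squares, we write
$$\mathsf C=\mathsf C_\kappa=\{w=0,\ q=0\},\qquad q=xy-\kappa z^2,\qquad \kappa=\frac{a_3}{2\sqrt{a_1a_2}},$$
with $\Omega=dx\wedge dy\wedge dz\wedge dw$. The coordinates $x,y$ need not be orthogonal, but they range over a compact set when $a_2\ge ma_1$. Let $\mathcal C$ be the manifold of $\mathrm{Spin}(7)$-rotations of quadric cones near $\mathsf C$.

**Lemma 2.2.**

*(a) The homogeneous harmonic functions on $\mathsf C$ with degree in $(0,1]$ are spanned by the real linear functions and the functions $r^\mu\phi$, where $\phi$ is an eigenfunction on $\Sigma$ with eigenvalue $\mu(\mu+2)\in(0,3]$.*

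*(b) As $\kappa\to0$ with $m$ fixed, $\lambda_1\to0$ and $\liminf\lambda_2\ge8$.*

*(c) Each $r^\mu\phi$ in (a) is the $w$-component of a solution of $Dv=0$ of degree $\mu$.*

*(d) Let $0<\gamma_-<1<\gamma_+<2$, and suppose that all homogeneous harmonic functions with degree in $[\gamma_-,\gamma_+]$ are linear. Then every solution of $Dv=0$ with $|v|\le C\max(r^{\gamma_-},r^{\gamma_+})$ is tangent to $\mathcal C$.*

*Proof.* (a) Decompose under the Hopf action. In weight $k$, the Bochner–Kodaira identity for $\mathcal O(k)|_\Sigma$ bounds the Laplacian of the link below by $|k|(|k|+2)$. Equality holds only for holomorphic or antiholomorphic functions. Weight zero gives the functions on $\Sigma$.

(b) The coordinate $\tau=x/z$ is conformal on $\Sigma$. Take the function that passes linearly in $\log|\tau|$ from $-1$ at $|\tau|=\kappa^{3/4}$ to $1$ at $|\tau|=\kappa^{1/4}$. Its energy is $O(1/|\log\kappa|)$, so $\lambda_1\to0$.

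Now cut $\Sigma$ along $|\tau|=\sqrt\kappa$. Each half is conformally a projective line minus a shrinking disc. Its area density relative to that line is bounded and converges pointwise to 1. Functions extend across the disc by inversion with bounded energy. By Rellich compactness, the first positive Neumann eigenvalue of each half has lower limit at least 8, the value for a line. Neumann bracketing gives the claim.

(c) Let $w=r^\mu\phi$, and let $\bar E$ be the antiholomorphic Euler field. The form $\beta=\partial\bar w\wedge\omega$ is closed and satisfies $\mathcal L_{\bar E}\beta=\frac{\mu+2}2\beta$. So $\sigma=\frac{2c_*}{\mu+2}\iota_{\bar E}\beta$ solves (2.5).

(d) Separation of variables shows that $w$ is real linear. As $\mathrm{Spin}(7)$ acts transitively on 2-planes, we can subtract a rotation to make $w=0$. Then $dq(v)$ is a holomorphic function on the normal variety $\mathsf C$. Its growth forces it to be a homogeneous quadratic. ∎

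For a narrow node we fix $\gamma_\pm$ as in (d), and define $\mu\in(0,1)$ by $\mu(\mu+2)=\lambda_1$. For small $\kappa$, part (b) shows that the node is narrow, and we can and do take $\gamma_-=1/4$.

## 3 Cayley cycles near a nodal fibre

By the Morse lemma with parameters, $f$ has the form $(w,q)$ near $o$. The nodal fibres near $S$ thus form a smooth family $S_w$ with one complex parameter.

### 3.1 The obstruction

Let $\mathcal V$ be the space of normal fields on $S\setminus\{o\}$ of the form $e^\perp+v'$, where $e$ is a smooth vector field on $X$ and $|v'|+r|\nabla v'|=O(r)$. The linearisation at $S$ of the $\Phi_t$-Cayley equation has the form
$$Dv+T(\dot\Phi)=0, \tag{3.1}$$
where $T$ is pointwise linear. We define $\mathcal Z$ to be the space of $\dot\Phi$ for which (3.1) has a solution in $\mathcal V$.

**Lemma 3.1.** *Every bounded solution of $Dv=0$ on $S\setminus\{o\}$ is tangent to the family $S_w$. If $o$ is narrow, then $\mathcal Z$ is a proper subspace.*

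*Proof.* Elliptic estimates give $|\nabla v|=O(1/r)$. Integrating (2.4) therefore produces no boundary term, and $v$ is holomorphic. By normality of $S$, the vector $df(v)$ is constant. Its second component $dq(v)$ is $O(r)$, hence zero. This proves the first claim.

Transplant the solution of degree $\mu$ from Lemma 2.2(c) to $S$. Its image under $D$ is $O(r^\mu)$. On the cone, $D$ is invertible at any non-critical weight in $(1,1+\mu)$ [LM]. So a correction of that order gives an exact solution near $o$. Cut it off to obtain a bounded field $v_0\notin\mathcal V$ with $Dv_0$ supported away from $o$.

Rotating $\Phi_0$ pointwise tilts its Cayley planes arbitrarily, so there is a $\dot\Phi$ with $T(\dot\Phi)=-Dv_0$. If $v\in\mathcal V$ solved (3.1), the first claim would give $v_0-v\in\mathcal V$. This is a contradiction. ∎

### 3.2 Estimates on the neck

For $(t,a)$ near $(0,o)$, choose charts centred at $a$ in which $\Phi_t(a)$ is standard. We obtain them from one holomorphic chart by affine changes depending smoothly on $(t,a)$.

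Say that $N$ is **$\delta$-close** to a cone at scale $r$ about $a$ if $r^{-1}N$, in the annulus $B_2\setminus B_{1/2}$, is a multiplicity-one normal graph over the cone with $C^2$-norm below $\delta$. The next lemma follows the method of Allard and Almgren [AA].

**Lemma 3.2.** *For sufficiently small $\delta,R>0$ the following holds. Suppose that a $\Phi_t$-Cayley cycle is $\delta$-close to $\mathsf C$ about $a$ at all scales $r\in[s,R]$. Then at these scales it is $C(\delta+R)\varpi(r)$-close to a single cone $\mathsf C'\in\mathcal C$, where*
$$\varpi(r)=(s/r)^{1-\gamma_-}+(r/R)^{\gamma_+-1}.$$

*Proof.* Let $e(r)$ be the least $C^0$-norm of the rescaled graph over a cone in $\mathcal C$. We claim that $e\le C(\delta+R)\varpi$.

If not, there are examples with $\delta_j+R_j\to0$ and $\sup(e/\varpi)/(\delta_j+R_j)\to\infty$. Choose $r_j$ attaining at least half the supremum. Since $e\le\delta_j$, we have $\varpi(r_j)\to0$. Moreover
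$$r_j\le R_j\varpi(r_j)=o(e(r_j)),\qquad e(\rho r_j)\le2e(r_j)\max(\rho^{\gamma_--1},\rho^{\gamma_+-1}).$$
The first estimate makes the variation of $\Phi_t$ negligible.

The best cones at consecutive dyadic scales differ by at most a constant times the corresponding values of $e$. Write the rescaled cycle as a graph over the best cone at scale $r_j$, and divide by $e(r_j)$. The result subconverges to a solution as in Lemma 2.2(d). This solution is tangent to $\mathcal C$, which contradicts the choice of the best cone.

This proves the claim. Let $\mathsf C'$ be the best cone at the scale where $\varpi$ is least. Summing the dyadic differences and applying elliptic estimates completes the proof. ∎

Fix $\delta$, and then fix $R$ so small that $S$ is $\delta/2$-close to $\mathsf C$ about $o$ at all scales up to $R$. Let $s(N,a)$ be the infimum of the $s$ for which the hypothesis of Lemma 3.2 holds. Define the **core scale** by $s_*(N)=\inf_as(N,a)$.

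If $N_j\to S$, then $s_*(N_j)\to0$. Whenever $s(N_j,a_j)\to0$, we also have $a_j\to o$ and $\mathsf C'_j\to\mathsf C$. The last statement follows by comparing with $S$ at fixed small scales.

**Proposition 3.3.** *Let $\dot\Phi\notin\mathcal Z$. If $N_j\to S$ are $\Phi_{t_j}$-Cayley, with $t_j\to0$ and $t_j\ne0$, then $s_*(N_j)>0$ for large $j$.*

*Proof.* Suppose that $s_*(N_j)=0$ along a subsequence. Letting $s\to0$ in Lemma 3.2, we see that $N_j$ is conically singular at a point $a_j\to o$, with cone $\mathsf C_j\to\mathsf C$ and uniform rate $\gamma_+$.

We use the usual parametrisation of conically singular submanifolds [Eng1, Mo2]. Choose embeddings of $S\setminus\{o\}$, smooth in $(t,a,\mathsf C')$ and equal to the inclusion at $(0,o,\mathsf C)$, which agree with $\mathsf C'$ up to $O(r^2)$ in the chart at $a$. Fix a non-critical $\gamma\in(1,\gamma_+)$. The Cayley equation for graphs over these embeddings is a smooth equation
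$$\mathcal F(t,y)=0,\qquad y=(a,\mathsf C',v),\quad v\in C^{1,\alpha}_\gamma,$$
with values in $C^{0,\alpha}_{\gamma-1}$. Its derivative $\partial_y\mathcal F$ is Fredholm [LM]. The cycles $N_j$ give solutions $(t_j,y_j)$ converging to the solution $S$.

Variations of $y$ inject into $\mathcal V$. By Lemma 3.1, the kernel of $\partial_y\mathcal F$ is therefore the tangent space to the family of solutions $S_w$. Choose coordinates $y=(w,y')$ with $\mathcal F(0,w,0)=0$. Then $\partial_{y'}\mathcal F$ is injective with closed range, so $|y_j'|\le C|t_j|$.

Divide the equation by $t_j$ and pass to the limit. This puts $\partial_t\mathcal F$ in the range of $\partial_{y'}\mathcal F$. Hence (3.1) has a solution in $\mathcal V$, a contradiction. ∎

### 3.3 Bubbles

Let $N_j\to S$, and suppose that $s(N_j,a_j)\le s_j$ with $0<s_j\to0$. The rescalings of $N_j$ by $s_j^{-1}$ about $a_j$ subconverge to a Cayley cycle in $\mathbb C^4$. By Lemma 3.2, outside a fixed ball the limit is a graph over $\mathsf C$ of size at most $Cr^{\gamma_-}$. If it is not a translate of $\mathsf C$, we call it a **bubble**. At all intermediate scales $s_j\ll r_j\ll1$, the rescalings converge to $\mathsf C$.

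**Lemma 3.4.** *If $0<s_j=s(N_j,a_j)\le2s_*(N_j)$, then every such limit is a bubble. Any two bubbles along the same sequence differ by a translation and a dilation.*

*Proof.* Suppose that the limit is a translate of $\mathsf C$, and move the centres to its vertex. At any sequence of scales in $[s_j/4,R]$, the rescalings now subconverge to $\mathsf C$ or to a rescaling of $S$. So they are $\delta$-close to $\mathsf C$. This gives $s_*(N_j)\le s_j/4$, which is impossible.

Now let $(a_j,s_j)$ and $(a'_j,s'_j)$ both give bubbles, with $s_j'\le s_j$. If $|a_j-a_j'|/s_j\to\infty$, then rescaling by $|a_j-a'_j|^{-1}$ shows that $\mathsf C$ equals a nontrivial translate of itself. So this ratio is bounded. If $s_j'/s_j\to0$, the first limit is a translate of $\mathsf C$. So the two scales are comparable, and the claim follows. ∎

*Proof of Theorem 1.2(a).* Suppose that there are cycles $N_j$ for parameters $0\neq t_j\to0$, with density at least 2 at points $a_j\to o$. Then $N_j\to S$ by Lemma 2.1, and $s_j=s(N_j,a_j)>0$ by Proposition 3.3. The rescaled limit has density at least 2 at the origin and density 2 at infinity. By monotonicity it is a cone, so it equals $\mathsf C$. Allard's theorem then gives $\delta$-closeness at scales below $s_j$, contradicting the definition of $s_j$. ∎

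## 4 Asymptotically conical Cayleys over very narrow cones

Let $\mathcal A_\kappa$ be the set of Cayley cycles $N$ in $\mathbb C^4$ with the following two properties.

- Outside a compact set, $N$ is a multiplicity-one graph over $\mathsf C_\kappa$ of size $O(r^{1/4})$.
- $N$ is a limit of smooth embedded Cayley submanifolds $Z_k$ of balls exhausting $\mathbb C^4$, for structures converging smoothly to the flat one, and no class in $H_2(Z_k)$ has positive self-intersection.

This set is invariant under translations and dilations.

In this section $r$ is the norm of the projection to $\mathbb C^3$, and $\varrho$ is the distance of that projection from the $z$-axis. We put
$$\langle r\rangle=\max(1,r),\qquad L=\log(1/\kappa),\qquad\Pi_1=\{y=w=0\},\qquad\Pi_2=\{x=w=0\}.$$
Constants may depend on $m$ but not on $\kappa$. For $0<A\le1$ we consider the condition
$$|q|\le\kappa A\langle r\rangle^{3/2},\qquad|w|\le\kappa AL\langle r\rangle^{1/2}\qquad\text{on }N. \tag{$H_A$}$$

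For $c\ne0$, the function $z^2+c\bar z$ has four nondegenerate zeros. The one at the origin has index $-1$, and the other three have index $+1$. By scaling, there is a $c_0>0$ such that $z^2+c\bar z+b$ has four zeros with these indices whenever $|b|<c_0|c|^2$.

**Proposition 4.1.** *Let $\kappa_j\to0$, and let $N_j\in\mathcal A_{\kappa_j}$ satisfy $(H_{A_j})$. Along a subsequence there is a function $Q=c\bar z+\ell(x,y,z)$, with $\ell$ complex affine and all coefficients bounded by $C$, such that:*

*(i) $q/(\kappa_jA_j)-Q\to0$ uniformly on bounded parts of $N_j$.*

*(ii) On each bounded part, $\limsup_j\sup|w|/(\kappa_jA_jL_j)\le C$, with $C$ independent of the part. If $c=0$, then $w/(\kappa_jA_jL_j)$ converges to a constant, uniformly on bounded parts.*

*(iii) If $A_j=1$ and we write $z^2+Q(0,0,z)=(z-z_*)^2+c\,\overline{(z-z_*)}+b$, then $|b|\ge c_0|c|^2$.*

The proof occupies Sections 4.1–4.4. We suppress $j$, pass to subsequences freely, and assume that $A\to A_\infty$ and that the coordinates $x,y$ converge. Put
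$$\hat q=\frac q{\kappa A},\qquad\hat w=\frac w{\kappa A}.$$
By monotonicity, all mass ratios of $N$ are at most 2.

### 4.1 Estimates for $w$

Fix a large constant $M$. We have $|xy|\le2\kappa\langle r\rangle^2$. So the part of $N$ where $\varrho\ge M\sqrt\kappa\langle r\rangle$ lies in disjoint thin neighbourhoods of $\Pi_1$ and $\Pi_2$. Each of the two pieces projects to its plane with constant degree, and this degree is 1 at infinity.

By compactness and Allard's theorem, both pieces are smooth graphs. We call them the **sheets**. In coordinates as in (2.2) they satisfy
$$|\nabla^k\upsilon|\le C_k\kappa\langle r\rangle^2\varrho^{-1-k},\qquad|\nabla^k\hat w|\le C_kL\langle r\rangle^{1/2}\varrho^{-k}. \tag{4.1}$$
The factor $L$ reflects only the gap between the two sheets, as the next lemma shows.

**Lemma 4.2.** *There are constants $c_1,c_2\in\mathbb C$, depending on $j$, with $|c_i|\le CL$, such that on the part $\mathcal G=\{\varrho\ge\kappa^{1/8}\langle r\rangle\}$ of sheet $i$,*
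$$|\hat w-c_i|\le C\langle r\rangle^{1/2}\log(2\langle r\rangle/\varrho). \tag{4.2}$$

*Proof.* We work on $\Pi_i$. The coordinates are harmonic on $N$, so $g^{ab}\partial_a\partial_b\hat w=0$. By (4.1), the flat Laplacian satisfies $|\Delta\hat w|\le\kappa\langle r\rangle^{-3/2}$ on $\mathcal G$. For $\rho\ge1$ set
$$n(\rho)=\inf_{c\in\mathbb C}\ \sup_{\mathcal G\cap B_\rho}\frac{|\hat w-c|}{\log(2\rho/\varrho)}\le CL\rho^{1/2}.$$

Take an optimal $c$. Let $h$ be the harmonic function on $B_\rho$ with boundary values $\hat w-c$ on $\mathcal G\cap\partial B_\rho$ and zero elsewhere. Then $|h|\le CL\rho^{1/2}$. Since the logarithm is integrable on the sphere, we also have $|\nabla h|\le Cn(\rho)/\rho$ on $B_{\rho/2}$.

The function $\hat w-c-h$ vanishes on the outer boundary of $\mathcal G\cap B_\rho$. On the inner boundary its modulus is at most $CL\rho^{1/2}$, while the harmonic function $\log(2\rho/\varrho)$ is at least $L/8$. We apply the maximum principle, using $\rho^{1/2}-r^{1/2}$ to absorb the source term, and obtain
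$$|\hat w-c-h|\le C\rho^{1/2}\log(2\rho/\varrho).$$
Hence $n(\theta\rho)\le C\theta\,n(\rho)+C_\theta\rho^{1/2}$ for $\theta\le1/2$ and $\theta\rho\ge1$.

Choose $\theta$ with $C\theta^{1/2}\le1/2$. The finite number $\sup_{\rho\ge1}\rho^{-1/2}n(\rho)$ is then bounded independently of $\kappa$. Comparing the optimal constants at dyadic scales gives (4.2). ∎

It follows that $\hat w-c_i$ converges off the axis to a harmonic function $W_i$ on $\Pi_i$, which satisfies the bound in (4.2). A harmonic function of at most logarithmic growth along a codimension-two plane has distributional Laplacian
$$\Delta W_i=2\pi\sigma_i(z)\,\delta_{\rm axis},\qquad\sigma_i\in L^\infty_{\rm loc}(\mathbb C).$$
Here $\sigma_i$ is the weak limit, as $\varrho\to0$, of $\varrho\partial_\varrho$ applied to the circle averages of $W_i$. We also define the limiting gap
$$g=\lim\frac{c_1-c_2}{L}.$$

The next estimate controls functions near the axis without any regularity of $N$ there.

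**Lemma 4.3.** *Let $p\in N\cap B_\rho$ and $s\le1$. For large $j$,*
$$\int_{N\cap B_s(p)}|\nabla\hat w|\le C_\rho s^{5/2}. \tag{4.3}$$
*Consequently, if $|\Delta_NF|\le C|\nabla\hat w|$ on $B_s(p)$, then*
$$|F(p)|\le Cs^{-4}\int_{N\cap B_s(p)}|F|+C_\rho s^{1/2}. \tag{4.4}$$

*Proof.* Caccioppoli's inequality bounds the integral in (4.3) by $C_\rho Ls^3$. This suffices when $s\le L^{-2}$.

For larger $s$, put $d=2(\rho+1)\kappa^{1/8}$. The part where $\varrho\le d$ is covered by $Cs^2/d^2$ balls of radius $d$, so it contributes at most $C_\rho Ls^2d\le C_\rho s^{5/2}$. On the remaining part, (4.2) gives $|\nabla\hat w|\le C_\rho\varrho^{-3/2}$, whose integral is at most $C_\rho s^{5/2}$.

Inequality (4.4) now follows by integrating (2.1) for $|F|$. ∎

### 4.2 Estimates for $q$

By (2.3), $|\Delta_N\hat q|\le C|\nabla\hat w|$. So on sheet $i$ the functions $\hat q$ converge in $C^1_{\rm loc}$, off the axis, to a locally bounded function $Q_i$ with $|\Delta Q_i|\le C_\rho\varrho^{-3/2}$. The Newtonian potential of such a source is continuous, and the axis is removable for bounded harmonic functions. Hence $Q_i$ is continuous on $\Pi_i$.

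On the two sheets $xy=\pm\xi\upsilon+O(\upsilon^2)$, with the upper sign on sheet 1. Thus (2.2) gives
$$\partial_{\bar z}Q_i=\pm\xi\,\partial_\xi\bar W_i,\qquad\partial_{\bar\xi}Q_i=\mp\xi\,\partial_z\bar W_i. \tag{4.5}$$

**Lemma 4.4.** *The functions $Q_1,Q_2$ agree on the axis, and so define a continuous function $Q$ on $\Pi_1\cup\Pi_2$. If $p_j\in N_j$ and $p_j\to p$, then $\hat q(p_j)\to Q(p)$.*

*Proof.* Let $\zeta(z)$ be a test function, let $\chi=\chi(\varrho/s)$ be a cutoff equal to 1 near the axis, and put $\alpha=x\,dy-y\,dx$. We apply Stokes' theorem to $\chi\zeta\,\alpha\wedge dz\wedge d\bar z$. The term containing $d\alpha$ has type $(3,1)$. By (2.3), and (4.3) on $O(s^{-2})$ balls,
$$\frac1{\kappa A}\int_N\zeta\,d\chi\wedge\alpha\wedge dz\wedge d\bar z=O(s^{1/2}).$$

On sheet 1 write $\alpha=d(xy)-2xy\,dx/x$, and on sheet 2 write $\alpha=-d(xy)+2xy\,dy/y$. The exact terms integrate to zero. Substitute $xy=\kappa z^2+\kappa A\hat q$. The two terms containing $\kappa z^2$ cancel exactly, by taking residues in each slice $z=\mathrm{const}$. Letting $j\to\infty$ and then $s\to0$ gives $\int\zeta(Q_1-Q_2)=0$ on the axis.

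For the last statement, apply (4.4) to $\hat q-Q(p)$, let $j\to\infty$, and then let $s\to0$. ∎

Define
$$\varepsilon(z)=z^2+A_\infty Q(0,0,z).$$
This is the limit of $xy/\kappa$ at the axis. Averaging (4.5) over small circles gives
$$\partial_{\bar z}Q(0,0,z)=\tfrac12\bar\sigma_1=-\tfrac12\bar\sigma_2 . \tag{4.6}$$
In particular $\varepsilon\in W^{1,p}_{\rm loc}$ for all $p<\infty$.

Suppose that $\varepsilon(z_0)\ne0$, and rescale $N$ by $\kappa^{-1/2}$ about points of the axis tending to $z_0$. The limit is supported on the connected smooth surface $\{xy=\varepsilon(z_0),\,w=0\}$. It has multiplicity one because the sheets do. Allard's theorem and (4.1) now give the following description.

**(N)** Let $\varepsilon\ne0$ on a compact set of values of $z$. For small fixed $s$ and large $j$, the part of $N\cap\{\varrho\le s\}$ over this set is a smooth bundle of annuli joining the two sheets. It has bounded geometry at scale $\varrho$, and $xy/\kappa$ is close to $\varepsilon(z)$ on it.

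**Lemma 4.5.** *We have $\sigma_1=g$ on $\{\varepsilon\ne0\}$.*

*Proof.* Work in a region as in (N). There $|x|\varrho\ge\kappa/C$, and $|x|$ varies by a bounded factor on balls of radius $\varrho/C$. Since $x$ is harmonic, $|\nabla x|\le C|x|/\varrho$. By (2.3),
$$\big|\Delta_N\log|x|\big|\le\frac{|\nabla x\cdot\nabla x|}{|x|^2}\le\frac{C|\nabla w|}{|x|\varrho}\le C|\nabla\hat w|.$$
Consider the function
$$V=\hat w-c_1-\frac{c_1-c_2}{L}\log|x| .$$
It is $O(L)$ everywhere in the region. On sheet 2 we have $\log|x|=-L-\log|y|+O(1)$. So (4.2) gives $|V|\le C\log(2/\varrho)$ on the part $\mathcal G$ of both sheets. The complement of these parts has mass $o(1/L)$.

Thus $V$ is bounded in $L^1$, and (4.4) shows that it is locally uniformly bounded. In the limit, $W_1-g\log|x|$ is bounded near the axis. This proves the lemma. ∎

### 4.3 Topological restrictions

We now use the second property in the definition of $\mathcal A_\kappa$. For fixed large $j$, let $Z$ be a sufficiently close smooth approximant of $N$. It inherits the sheets and the description (N).

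Let $P\subset\mathbb C$ be a closed topological disc such that $\varepsilon\neq0$ on $\partial P$, with winding number $n$. Put $Z_P=Z\cap\{z\in P,\ \varrho\le s\}$. In $\partial Z_P$ choose:

- a disc $E_1$ over $P$ in sheet 1, on which $\arg x$ is constant;
- a disc $E_2$ over $P$ in sheet 2, on which $\arg y$ is constant;
- a circle $\Gamma$ in sheet 1 over a single point of $P$, oriented by $\arg x$.

Over $\partial P$ we have $\arg x+\arg y\approx\arg\varepsilon$. Hence, after moving $\Gamma$ into the part of $Z_P$ over $\partial P$, we have there
$$[\partial E_2]-[\partial E_1]=n[\Gamma]. \tag{4.7}$$

**Lemma 4.6.**

*(a) Let $n>0$. Let $u$ be a continuous ambient function which is positive on sheet 1 and negative on sheet 2 along $\{z\in P,\ \varrho=s\}$. Then $u$ has a zero on $N\cap\{z=z_0,\ \varrho\le s\}$ for every interior point $z_0$ of $P$.*

*(b) The function $\varepsilon$ cannot have exactly four zeros with indices $1,1,1,-1$.*

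*Proof.* (a) Suppose that $u$ has no such zero. The same then holds on $Z$ for all nearby values of $z$. For two nearby regular values, the parts of the slices where $u>0$ are disjoint compact surfaces $D,D'$, each bounded by a copy of $\Gamma$. They represent the same class in $H_2(Z_P,\partial Z_P)$.

By (4.7), the chain $E_1-E_2+nD$ can be closed up by a chain in $\partial Z_P$ that avoids $D'$. Call the resulting cycle $H$, and push it into the interior. It meets $D'$ exactly once, in $E_1$. This intersection is positive, since both surfaces have their complex orientations there. The relative class of $H$ is $n[D']$. So $H\cdot H=n>0$, a contradiction.

(b) Choose $P$ containing the negative zero and exactly one positive zero, so that $n=0$. Then $E_1-E_2$ closes up to a cycle $H_0$ in $\partial Z_P$. It has self-intersection zero in $Z$, and it meets $\Gamma$ once in $\partial Z_P$.

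Apply (4.7) to small discs around one positive zero inside $P$ and one outside. It shows that $\Gamma$ bounds on both sides of $\partial Z_P$. The two bounding chains form a cycle $H_1$ with $H_0\cdot H_1=\pm1$. Then $H_1+kH_0$ has positive self-intersection for a suitable integer $k$, again a contradiction. ∎

### 4.4 The limit equation

**Lemma 4.7.** *We have $\sigma_1=g$ almost everywhere.*

*Proof.* If $A_\infty=0$, then $\varepsilon=z^2$ and Lemma 4.5 suffices. Let $A_\infty>0$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. So (4.6) gives $\sigma_1=0$ almost everywhere on $\{\varepsilon=0\}$. This settles the case $g=0$.

For $g\ne0$ it is enough to show that $\sigma_1\ne0$ almost everywhere, since $\{\varepsilon=0\}$ is then a null set. Consider the harmonic function
$$u=\operatorname{Re}\frac{\hat w-\frac12(c_1+c_2)}{c_1-c_2}.$$
It tends to $\frac12$ on sheet 1 and to $-\frac12$ on sheet 2. By (4.2), $L(u^2-\frac14)$ tends to $\operatorname{Re}(W_1/g)$ and $-\operatorname{Re}(W_2/g)$ on the two sheets, with no concentration of its integral at the axis. Since $2|\nabla u|^2=\Delta_N(u^2-\frac14)$, we have convergence of measures
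$$L|\nabla u|^2\,d\|N\|\longrightarrow2\pi\operatorname{Re}(\sigma_1/g)\,\delta_{\rm axis}. \tag{4.8}$$

On large circles $\varepsilon$ has winding number 2. By Lemma 4.6(a), for large $j$ there is a point $p\in N$ with $u(p)=0$ and $\varrho(p)\le1$ over every $z_0$ in a given bounded set. The ambient Lipschitz constant of $u$ is at most $1/\kappa$. So $F=(\frac14-u^2)_+$ is at least $\frac18$ on $B_{\kappa/4}(p)$. We also have $\Delta_NF\ge-2|\nabla u|^2$, and $F\to0$ locally in $L^1$.

Let $\nu$ be the push-forward under $z$ of $|\nabla u|^2d\|N\|$, restricted to $\{\varrho\le2\}$. Write $P_\tau(z_0)$ for the disc of radius $\tau$ about $z_0$. For fixed $s\le1$ and large $j$, integrating (2.1) gives
$$1\le C\int_{\kappa/4}^s\tau^{-3}\,\nu(P_\tau(z_0))\,d\tau ,$$
with $C$ independent of $s$. Integrating over $z_0\in P_s(z_1)$ yields $s^2\le CL\,\nu(P_{2s}(z_1))$. By (4.8) and Lebesgue differentiation, $\operatorname{Re}(\sigma_1/g)\ge1/C$ almost everywhere. ∎

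*Proof of Proposition 4.1.* By Lemma 4.7 and (4.6), $\sigma_1=g$ and $\sigma_2=-g$. So $W_i-\sigma_i\log|\xi|$ is an entire harmonic function of sublinear growth, and is therefore constant.

Put $c=\bar g/2$. By (4.5), $Q_i-c\bar z$ is holomorphic off the axis. It is continuous, hence entire. It is $O(r^{3/2})$, hence affine. The two affine functions agree on the axis, and their coefficients are bounded by $(H_A)$. Lemma 4.4 now gives (i).

For (ii), apply the mean value inequality on unit balls to the subharmonic functions $|\hat w|/L$ and $|\hat w-c_1|/L$, and use (4.2). Part (iii) follows from Lemma 4.6(b) and the choice of $c_0$. ∎

### 4.5 The phase of a bubble

Call $b\in S^1$ an **$\eta$-phase** of $N\in\mathcal A_\kappa$ if, after a translation and a dilation,
$$|q/\kappa-c\bar z-b|\le\eta\langle r\rangle^{3/2}\quad\text{on }N,\qquad\text{for some }|c|\le c_0^{-1/2}. \tag{4.9}$$

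**Proposition 4.8.** *There is an $\eta>0$ such that the following holds for all small $\kappa$. Every $N\in\mathcal A_\kappa$ that is not a translate of $\mathsf C_\kappa$ has an $\eta$-phase, and any two of its $2\eta$-phases differ by at most $1/10$.*

*Proof. Uniqueness.* Normalise so that the first phase has centre 0 and scale 1, and the second has centre $a$ and scale $s\le1$. Only the projection of $a$ to $\mathbb C^3$ matters. Put $\rho=1+|a|$. Subtracting the two instances of (4.9) shows that the affine function
$$\frac{q(\cdot-a)-q}{\kappa}-sc'(\bar z-\bar a_z)-s^2b'+c\bar z+b$$
is bounded by $C\eta\rho^{3/2}$ on $N\cap\{r\le2\rho\}$.

The degree argument of Section 4.1 uses only the bound on $q$. It shows that the projection of $N$ passes within $C\kappa\rho$ of every point of $\Pi_i$ with $r\le\rho$ and $\varrho\ge\rho/4$. These sets affinely span $\mathbb C^3$. So the linear coefficients of our function are $O(\eta\rho^{1/2})$, and its constant term is $O(\eta\rho^{3/2})$.

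Its holomorphic linear part is $2a_zz-(a_yx+a_xy)/\kappa$. For small $\eta$ this forces $\rho\le2$, $a_z=O(\eta)$ and $a_x,a_y=O(\kappa\eta)$. The constant term then gives $b=s^2b'+O(\eta)$. Since $|b|=|b'|=1$, we get $|b-b'|\le C\eta$. We fix $\eta$ so that this is at most $1/10$.

*Existence.* Consider the scales $s$ at which $N$ satisfies $(H_1)$ about some centre. All large scales qualify, since $q=O(r^{5/4})$ and $w=O(r^{1/4})$.

The infimum of these scales is positive. Suppose instead that $s_k\to0$ qualify, with centres $a_k$. The two sheets give mass ratio above $3/2$ in $B_{s_k}(a_k)$, and hence in $B_1(a_k)$. So the $a_k$ are bounded. In the limit, $(H_1)$ says that $N$ is a translate of $\mathsf C_\kappa$, which we have excluded.

Now take a sequence of counterexamples with $\kappa\to0$. Normalise each so that $(H_1)$ holds, and so that it fails about every centre at scale $1/4$. Apply Proposition 4.1 with $A=1$ to obtain $Q$.

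We need convergence at infinity as well. Fix $\rho\ge1$, and let $p_j\in N_j$ have $r_j=r(p_j)\ge\rho$. After dilation by $\rho/r_j$, condition $(H_A)$ holds with $A=(\rho/r_j)^{1/2}$. Proposition 4.1 for the dilated sequence gives
$$\limsup_j\left(\frac{|q(p_j)|}{\kappa r_j^{3/2}}+\frac{|w(p_j)|}{\kappa Lr_j^{1/2}}\right)\le C\rho^{-1/2}.$$
As $\rho$ is arbitrary, $\sup_N|q/\kappa-Q|\langle r\rangle^{-3/2}\to0$. If $c=0$, then in the same way $w/(\kappa L)$ converges to a constant in the norm weighted by $\langle r\rangle^{-1/2}$.

A bounded translation removes this constant and the holomorphic linear part of $Q$. Its components in $x$ and $y$ are $O(\kappa)$. We are left with $Q=c\bar z+b$, where $|b|\ge c_0|c|^2$.

If $b=0$, then also $c=0$. So $(H_A)$ holds about the new centre with $A\to0$. This implies $(H_1)$ at scale $1/4$, contrary to the normalisation. Thus $b\ne0$. Dilating to make $|b|=1$ gives (4.9) for large $j$, a contradiction. ∎

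## 5 Non-existence of nearby fibrations

*Proof of Theorem 1.2(b).* Choose $\kappa_0(m)$ so that Proposition 4.8 holds and $\gamma_-=1/4$ is allowed. From now on $\kappa$ is fixed. Suppose that there are K3 families for parameters $0\ne t_j\to0$.

Let $F_\beta$ be the fibre of $f$ given near $o$ by $\{w=0,\ q=\beta\}$. Choose a small disc $\beta\mapsto p(\beta)\in F_\beta$ through a smooth point of $S$. Let $N_j(\beta)$ be the member of the $j$th family assigned to $p(\beta)$. By Lemma 2.1, $N_j(\beta)\to F_\beta$ uniformly in $\beta$.

Choose $\rho_j\to0$ so slowly that the following holds. Whenever $|\beta_j|=\rho_j$ and $\beta_j/\rho_j\to b$, the sequence $N_j(\beta_j)$ has the same bubble $\{w=0,\ q=\kappa b\}$ as $F_{\beta_j}$, up to dilation. We restrict to the discs $|\beta|\le\rho_j$. Then every sequence $N_j(\beta_j)$ converges to $S$.

By Proposition 3.3, for large $j$ all these cycles have positive core scale. For each one choose a centre $a$ with $s(N,a)\le2s_*(N)$, and let $\tilde N_j(\beta)$ be the corresponding rescaling. Let $\mathcal B$ be the set of all subsequential limits of the $\tilde N_j(\beta_j)$. By Lemma 3.4 its elements are bubbles. They satisfy uniform $O(r^{1/4})$ bounds at infinity.

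*We have $\mathcal B\subset\mathcal A_\kappa$.* By density and continuity, we can replace $N_j(\beta_j)$ by a smooth member $Z_j$ with $b^2_+\le3$ and the same bubble. We can also require $Z_j$ to be $\delta$-close to $\mathsf C$ at all scales in $[2s_j,R]$, where $s_j$ is the rescaling radius.

Outside the ball of radius $\sqrt{s_j}$, the manifold $Z_j$ is then diffeomorphic to $S$ minus a conical neighbourhood of $o$. This is a K3 surface minus a neighbourhood of a $(-2)$-sphere, so it carries a positive definite subspace of rank 3. Hence the part of $Z_j$ inside the ball has no class of positive self-intersection. After rescaling, these balls exhaust $\mathbb C^4$.

*An approximate phase function.* For each $j$ and $\beta$, choose an element of $\mathcal B$ whose distance from $\tilde N_j(\beta)$ is within $1/j$ of the infimum, in a metric for weak convergence. These distances tend to zero uniformly in $\beta$. Let $\theta_j(\beta)\in S^1$ be an $\eta$-phase of the chosen element.

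Suppose that $\tilde N_j(\beta_j)\to N$ and that $b$ is an $\eta$-phase of $N$. The chosen elements of $\mathcal B$ also converge to $N$, and $q=O(r^{5/4})$ uniformly on them. So $b$ is a $2\eta$-phase of these elements for large $j$. Proposition 4.8 gives
$$|\theta_j(\beta_j)-b|\le1/10\qquad\text{for large }j. \tag{5.1}$$

We claim that for large $j$, every $\beta$ has a neighbourhood on which $|\theta_j-\theta_j(\beta)|\le1/2$. Otherwise there are points $\beta_j$, and points $\beta'_j$ as close to them as we wish, with $|\theta_j(\beta_j)-\theta_j(\beta_j')|>1/2$. By continuity of the families, we can arrange that $N_j(\beta_j)$ and $N_j(\beta'_j)$ have a common bubble. By Lemma 3.4, the limits of $\tilde N_j(\beta_j)$ and $\tilde N_j(\beta'_j)$ then differ by a translation and a dilation. So they have the same phases, and (5.1) gives a contradiction.

On the boundary circle, Lemma 3.4, (5.1) and the choice of $\rho_j$ give $|\theta_j(\beta)-\beta/\rho_j|\le1/5$ for large $j$.

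*The contradiction.* Fix a large $j$. Averaging values of $\theta_j$ with a partition of unity gives a continuous function $\Theta$ on the disc with $|\Theta-\theta_j|\le1/2$. Then $\Theta$ has no zero. But $|\Theta(\beta)-\beta/\rho_j|<1$ on the boundary, so $\Theta$ has winding number 1 there. This is impossible. ∎

## 6 Examples

### 6.1 Very narrow nodes

The quartic surfaces whose only singularity is one $A_2$ point form a locus of codimension two in $\mathbb{CP}^{34}$. Near a general such surface, the quartics give the versal unfolding
$$xy=z^3+wz+\beta .$$
Every singular member of this unfolding other than the cusp has a single node. As the node approaches the cusp, its Hessian converges to a form of rank two. So $a_3/a_1\to0$, while $a_2/a_1$ stays bounded below. This holds for any smooth ambient metric, and for any convergent family of such metrics. Nodes close to a cusp are therefore very narrow.

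A hypersurface of bidegree $(3,4)$ corresponds to a map $\mathbb{CP}^2\to\mathbb{CP}^{34}$ given by cubics. By Kleiman transversality, a general such map meets the cuspidal locus transversely at general points. This proves Theorem 1.3(iii). The same argument applies to any K3-fibred Calabi–Yau fourfold with a fibre whose only singularity is a versally unfolded cusp.

A hypersurface of bidegree $(2,4)$ in $\mathbb{CP}^1\times\mathbb{CP}^3$ corresponds to a conic in $\mathbb{CP}^{34}$. A general conic through a general cuspidal quartic gives a smooth Calabi–Yau threefold $Y_0$. A general small deformation $Y$ of $Y_0$ is a Lefschetz fibration with one node in each singular fibre. The Ricci-flat metrics in a fixed polarisation vary continuously, by the implicit function theorem. So the two nodes of $Y$ near the former cusp are very narrow. We fix such a $Y$ and one of these two fibres $S$.

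### 6.2 Torsion-free perturbations

*Proof of Theorem 1.3(i) and (ii).* Let $x_0$ be the coordinate on $\mathbb R$. Taking the product with a circle turns $G_2$-structures on $\mathbb R\times Y$ into $\mathrm{Spin}(7)$-structures, and coassociative families into Cayley families. By Theorem 1.2(b), it suffices to find perturbations for which (3.1) has no solution in $\mathcal V$ on some $\{x_0\}\times S$.

*A functional that detects the obstruction.* There is a harmonic function $G$ on $S\setminus\{o\}$ with leading term $r^{-2-\mu}\phi$, where $\phi$ is a real first eigenfunction of $\Sigma$. To construct it, cut off this leading term. The Laplacian of the result is $O(r^{-3-\mu})$, and we remove it by a correction of order $r^{-2-\mu/2}$. This is possible because, by [LM], the cokernel at that weight consists of the harmonic functions of order $r^{\mu/2}$. These vanish by the maximum principle.

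If $F=\mathrm{const}+O(r)$ has bounded gradient and Laplacian, Green's formula gives
$$\int_SG\,\Delta F=0, \tag{6.1}$$
since, after subtracting the constant, the boundary terms are $O(r^{1-\mu})$.

The function $G$ is not pluriharmonic. Otherwise Hartogs' theorem, applied to $\partial G$ on the local double cover in $\mathbb C^2\setminus\{0\}$, would make $G$ bounded. So there is a real $(1,1)$-form $\psi$ on $Y$, supported away from $o$, with $\int_SG\,dd^c\psi\ne0$.

Solve a Poisson equation on $Y$ to find $u$ such that $dd^c(\psi+u\omega)=h\wedge\omega$ with $h$ a primitive $(1,1)$-form. By (6.1), the term in $u$ does not contribute to the pairing with $G$, so
$$\int_SG\,h\wedge\omega\ne0. \tag{6.2}$$
The real primitive $(1,1)$-forms $h$ with $h\wedge\omega$ exact are preserved by the spectral projections of the Hodge Laplacian. We may therefore assume in addition that $h$ is an eigenform, with eigenvalue $k^2>0$. It is coclosed, because $*h=-h\wedge\omega$.

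*The perturbation.* By the implicit function theorem, there are Hermitian forms $\omega_t$, functions $u_t$ of mean zero and constants $b_t$ with
$$\omega_t^2=\omega^2+2t\,h\wedge\omega+dd^cu_t\wedge\omega,\qquad\omega_t^3=e^{b_t}\omega^3 .$$
As $h$ is primitive, we have $\dot u=0$, $\dot b=0$ and $\dot\omega=h$. The solution extends holomorphically to small complex $t$. By analytic elliptic regularity it is jointly real analytic in $t$ and the point of $Y$.

The $SU(3)$-structures $(\omega_t,e^{b_t/2}\Omega)$ are half-flat, meaning that $\omega_t^2$ and the real part of the complex volume form are closed. Real analytic half-flat data on a compact manifold extend, by the Cauchy–Kovalevskaya theorem, to a torsion-free $G_2$-structure near $x_0=0$ [Hit, Bry]. The extension is analytic in parameters. We obtain torsion-free structures $\varphi_t$ on a fixed slab, with metrics $dx_0^2+g_t(x_0)$, such that $\varphi_0$ is the product structure.

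The tensor $\dot g(0)=h(\cdot,J\cdot)$ is trace-free and divergence-free, and has Lichnerowicz eigenvalue $k^2$. Ricci-flatness gives $\partial_{x_0}^2g_t=2\operatorname{Ric}(g_t)$ up to terms quadratic in $\partial_{x_0}g_t$. Hence
$$\partial_{x_0}^2\dot g(0)=k^2\dot g(0). \tag{6.3}$$

*The perturbation is obstructed.* Suppose that $v\in\mathcal V$ solves (3.1) on $\{x_0\}\times S$. Since the structures are torsion-free, $v$ also solves the linearised minimal submanifold equation. On a minimal submanifold $N$ we have $\Delta_Nx_0=\frac12\operatorname{tr}_{TN}\partial_{x_0}g_t$. Linearising gives
$$\Delta_S\big(dx_0(v)\big)=\tfrac12\operatorname{tr}_{TS}\partial_{x_0}\dot g(x_0).$$
By (6.1), the number
$$I(x_0)=\int_SG\operatorname{tr}_{TS}\partial_{x_0}\dot g(x_0)$$
must then vanish. But $I'(0)\neq0$ by (6.2) and (6.3). So (3.1) has no solution in $\mathcal V$ for any small $x_0\ne0$. This proves (i).

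Since $\dot b=0$, the form $\dot\varphi$ is exact on the slab, say $\dot\varphi=d\beta$. Let $\chi(x_0)$ be a cutoff equal to 1 near zero. The forms $\varphi_0+t\,d(\chi\beta)$ are cohomologous closed $G_2$-structures on $S^1\times Y$. Near $x_0=0$ they have the same first variation as $\varphi_t$. This proves (ii). ∎

**Remark 6.1.** For coassociative fibrations, the condition $b^2_+\le3$ in Definition 1.1 is automatic on regular fibres. For a closed $G_2$-structure such a fibre is symplectic with $c_1=0$, and so has $b^2_+\le3$ [Bau, Li]. In the examples of Theorem 1.3, the regular fibres of a continuous coassociative fibration in the given class therefore cannot have dense union. We do not know whether there is a fibration with an open set of singular fibres.
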